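\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vg}{\mathsf{g}}
\newcommand{\mt}{\vartheta}

\begin{document}

\title[Complete Pick pairs and a domination principle]{The complete Pick property for diagonal pairs and a domination principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{46E22}
\keywords{pairs of reproducing kernels, complete Pick property, Shimorin certificate, domination principle}

\begin{abstract}
McCullough and Tsikalas proved that a pair $(k,\ell)$ of diagonal holomorphic kernels has the complete Pick property exactly when it admits Shimorin's factorization, and that the common factor can be computed from $k$ alone. We give a short, self-contained proof of their theorem, including the statements about domains of convergence. A single Pick problem, with its nodes scaled toward the origin, yields a domination principle for power series with non-negative coefficients. The factorization then follows by evaluating a triple product in two ways. The argument needs no Carath\'eodory interpolation, matrix completion or Leech factorization.
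\end{abstract}

\maketitle

\section{Introduction}

Let $\cH_k$ and $\cH_\ell$ be Hilbert function spaces on a set $X$, with reproducing kernels $k$ and $\ell$. Which values can a contractive multiplier from $\cH_k$ to $\cH_\ell$ take at finitely many prescribed points? When both spaces are the Hardy space of the disc, the answer is Pick's theorem \cite{Pick}. When $k=\ell$, the kernels for which the matrix form of Pick's answer remains correct were determined by McCullough \cite{McC1,McC2} and Quiggin \cite{Quiggin}; see also \cite{AM,AMbook}. This note concerns two different kernels.

A \emph{kernel} is a positive semi-definite function on $X\times X$, and $f\succeq f'$ means that $f-f'$ is a kernel. Kernels named $k$, $\ell$ or $s$ are assumed to have no zeros on the diagonal. A matrix-valued function $\Phi$ is a \emph{contractive multiplier} for $(k,\ell)$ if it multiplies the vector-valued version of $\cH_k$ contractively into that of $\cH_\ell$. Equivalently,
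\[
 \ell(z,w)I-k(z,w)\Phi(z)\Phi(w)^*\succeq0 .
\]

\begin{definition}
The pair $(k,\ell)$ is a \emph{complete Pick (CP) pair} if, whenever $z_1,\dots,z_n\in X$ and the $N\times N$ matrices $W_1,\dots,W_n$ have a positive semi-definite \emph{Pick matrix}
\begin{equation}\label{e:pick}
 \big[\ell(z_i,z_j)I-k(z_i,z_j)W_iW_j^*\big]_{i,j=1}^n,
\end{equation}
some contractive multiplier $\Phi$ satisfies $\Phi(z_i)=W_i$ for all $i$. A kernel $s$ is a \emph{CP kernel} if $(s,s)$ is a CP pair.
\end{definition}

For a Hermitian function $u$ on $X\times X$ with $u(y,y)>0$, denote the Schur complement at $y$ by
\[
 u^y(z,w)=u(z,w)-\frac{u(z,y)u(y,w)}{u(y,y)}.
\]
It is a kernel if $u$ is. The following terms come from \cite{MT}.

\begin{definition}
A \emph{strong Shimorin certificate} for $(k,\ell)$ is a CP kernel $s$ such that $k=(1-h)s$ and $\ell=gs$ for some kernels $g,h$. A \emph{Shimorin certificate} is a family of kernels $\{q_y\}_{y\in X}$ such that $\ell^y\succeq q_y\ell$ and $k^y\preceq q_yk$ for every $y$.
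\end{definition}

Shimorin \cite[Theorem 1.3]{Shimorin} showed that a pair with a strong certificate is a CP pair. McCullough and Tsikalas \cite{MT} established the converse for the class described next.

\subsection{Diagonal pairs}
Let $\Omega\subseteq\CC^\vg$ be a connected open set containing $0$. We use multi-indices $a\in\NN^\vg$, ordered coordinatewise, with $a<b$ meaning $a\le b$ and $a\ne b$. Put $z\overline w=(z_1\overline{w_1},\dots,z_\vg\overline{w_\vg})$. A kernel $f$ on $\Omega$ is \emph{diagonal holomorphic} if it is holomorphic in $z$ and $\overline w$ and, near the origin,
\begin{equation}\label{e:series}
 f(z,w)=\sum_a f_a(z\overline w)^a,\qquad f_a>0 .
\end{equation}
It is \emph{normalized} if $f_0=1$.

\begin{theorem}[{\cite[Theorem 1.4]{MT}}]\label{t:main}
For diagonal holomorphic kernels $k,\ell$ on $\Omega$, the existence of a strong Shimorin certificate is necessary and sufficient for $(k,\ell)$ to be a CP pair.
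\end{theorem}

The precise form of this result names the certificate. We identify $f$ with the power series $\sum f_ax^a$, so that $f(z,w)=f(z\overline w)$. Between power series, $\le$ is understood \emph{coefficient by coefficient}. For a series $f\ge0$, let $\Omega_f$ be the interior of $\{z:f(z\overline z)<\infty\}$.

\begin{definition}
The \emph{master certificate} of a normalized diagonal holomorphic kernel $k$ is the series $\mt$ given recursively by $\mt_0=0$ and
\begin{equation}\label{e:master}
 \mt_b=\max\Big\{0,\ k_b-\sum_{0<u<b}\mt_uk_{b-u}\Big\},\qquad b\neq0 .
\end{equation}
Set $\Omega_\mt^1=\{z\in\Omega_\mt:\mt(z\overline z)<1\}$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.6 and 6.4]{MT}}]\label{t:refined}
Let $k,\ell$ be normalized diagonal holomorphic kernels on $\Omega$, let $\mt$ be the master certificate of $k$, and let $s=1/(1-\mt)$. The following are equivalent:
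\begin{enumerate}[(i)]
\item $(k,\ell)$ is a CP pair;
\item $(k,\ell)$ has a Shimorin certificate;
\item $(k,\ell)$ has a strong Shimorin certificate;
\item $s$ is a strong Shimorin certificate for $(k,\ell)$;
\item $\ell=g/(1-\mt)$ on $\Omega\times\Omega$ for some kernel $g$;
\item $(1-\mt)\ell\ge0$ as a power series.
\end{enumerate}
When they hold,
\begin{equation}\label{e:domains}
 \Omega\subseteq\Omega_\ell\subseteq\Omega_s=\Omega_\mt^1\subseteq\Omega_k\subseteq\Omega_\mt .
\end{equation}
\end{theorem}

Item (vi) does not mention $\Omega$, so none of the conditions depends on the choice of domain. The theorem has since been used in \cite{LMT} to compare CP pairs with pairs that satisfy a Beurling theorem.

\subsection{A domination principle}
The difficult implication is (i)$\Rightarrow$(vi). The only earlier proof we know is that of \cite{MT}. It first shows that CP pairs solve the Carath\'eodory problem. That step uses Parrott's lemma, a proof that polynomials are multipliers, and limits of projections as nodes move to the origin one at a time along special curves. The coefficient inequalities are then extracted by an induction several pages long, and the domains are handled by a multivariable Pringsheim theorem.

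We deduce (vi) from the following statement.

\begin{theorem}[Domination principle]\label{t:dom}
Let $(k,\ell)$ be a CP pair of normalized diagonal holomorphic kernels, and let $v\ge0$ be a polynomial. If $(kv)_a\le\ell_a$ for every $a$ with $v_a>0$, then $kv\le\ell$.
\end{theorem}

To prove it, we dilate one fixed set of nodes and take the limit of the interpolating functions themselves. All that is needed of the nodes is an invertible Vandermonde matrix. The long induction is replaced by the single line \eqref{e:line}, which expresses the associativity of the product $\mt kv$. The domain inclusions come from the inequalities $\mt\le k\le s\le\ell$.

Several ideas are borrowed. The series $\mt$, the use of coalescing nodes, and test data with mutually orthogonal coefficients are from \cite{MT}. So is the polynomial $v$ in Subsection~\ref{s:product}, apart from the maximum in its definition; compare \cite[Theorem 5.10, Lemmas 5.12 and 5.13]{MT}. The name of Theorem~\ref{t:dom} is taken from potential theory, where Ninomiya introduced a relative domination principle for two kernels (see \cite{Ito}). The computation \eqref{e:line} follows the pattern of complementary slackness in linear programming. For sufficiency we apply the lurking isometry method \cite{BTV} to the rearrangement of \eqref{e:pick} to which \cite[Section 4]{MT} applies Leech's theorem.

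\subsection{Reader's guide}
Section~\ref{s:prelim} contains three short lemmas, and Section~\ref{s:suff} treats sufficiency. Section~\ref{s:nec}, the core of the note, proves Theorem~\ref{t:dom} and (i)$\Rightarrow$(vi); it is independent of Section~\ref{s:suff}. Section~\ref{s:char} assembles the main theorems and, as a supplement, recovers the equivalence with the Carath\'eodory property. We assume only the basic theory of reproducing kernels \cite{PR}, including the Schur product theorem.

\section{Preliminaries}\label{s:prelim}

We begin with three observations that will be used without comment. First, if $p$ is a kernel with $p(z,z)<1$ for all $z$, then $|p|<1$ and $1/(1-p)=\sum_jp^j$ is a kernel. Second, dividing both $k$ and $\ell$ by $\delta(z)\overline{\delta(w)}$, where $\delta$ has no zeros, affects neither the contractive multipliers nor the positivity of Pick matrices. Third, a CP pair also solves Pick problems whose targets are rows. Indeed, padding the targets with zero rows adds copies of $[\ell(z_i,z_j)]$ to the Pick matrix as direct summands, and the first row of a solution solves the original problem.

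\subsection{Complete Pick kernels}
The next lemma is the necessity half of the McCullough--Quiggin theorem. The proof is a variant of Knese's induction \cite{Knese}.

\begin{lemma}\label{l:MQ}
If $s$ is a CP kernel and $s(\cdot,o)$ has no zeros for some $o\in X$, then $s(z,w)=\delta(z)\overline{\delta(w)}/(1-p(z,w))$ for a zero-free function $\delta$ and a kernel $p$ with $p(z,z)<1$.
\end{lemma}

\begin{proof}
Rescaling by $\delta=s(\cdot,o)/\sqrt{s(o,o)}$, we may assume $s(\cdot,o)=1$. It suffices to find, for each finite set $F\ni o$, a row-valued function $B$ with $s(z,w)(1-B(z)B(w)^*)=1$ on $F\times F$, since then $p=1-1/s$ is as required. For $F=\{o\}$ take $B=0$.

Suppose $B$ works for $F$, and let $y\notin F$. The Pick matrix of $B$ on $F$ has all entries $1$, so $B$ extends to a contractive multiplier. Since $B(o)=0$, the kernel $E=s(1-BB^*)$ satisfies $E(\cdot,o)=1$. Hence $E-1=E^o$ is a kernel. Its diagonal vanishes on $F$, so on $F\cup\{y\}$ it is zero except possibly at $(y,y)$. Append to $B$ an entry equal to $0$ on $F$ and to $\sqrt{(E(y,y)-1)/s(y,y)}$ at $y$. The new row works for $F\cup\{y\}$.
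\end{proof}

\subsection{Diagonal kernels}

\begin{lemma}\label{l:basis}
If $f$ is diagonal holomorphic on $\Omega$, then $\{\sqrt{f_a}\,z^a\}$ is an orthonormal basis of $\cH_f$. Consequently, \eqref{e:series} holds on all of $\Omega\times\Omega$, and $\Omega\subseteq\Omega_f$.
\end{lemma}

\begin{proof}
The first assertion is standard for the restriction of $f$ to a small polydisc on which \eqref{e:series} holds. Restriction of functions is a coisometry from $\cH_f$ onto the space of the restricted kernel. It is injective by the identity theorem, hence unitary. By the identity theorem again, the preimage of a monomial is the same monomial. Expanding $f$ in this basis gives the rest.
\end{proof}

\begin{lemma}\label{l:coef}
Let $k,\ell$ be normalized diagonal holomorphic kernels. A row-valued contractive multiplier $\Phi$ is holomorphic, and its Taylor coefficients $c_a$ at $0$ satisfy
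\[
 \sum_{a\le d}k_{d-a}\|c_a\|^2\le\ell_d\qquad\text{for all }d.
\]
In particular, $\|c_d\|^2\le\ell_d$.
\end{lemma}

\begin{proof}
The entries of $\Phi$ lie in $\cH_\ell$, because $1\in\cH_k$. Let $\sigma$ denote the sum, and let $u=\sum_{a\le d}k_{d-a}z^{d-a}c_a^*$. Then $\|u\|^2=\sigma$, and the coefficient of $z^d$ in $\Phi u$ is also $\sigma$. Thus $\sigma^2/\ell_d\le\|\Phi u\|^2\le\sigma$.
\end{proof}

\section{Certificates Are Sufficient}\label{s:suff}

In this section $X$ is an arbitrary set. We prove Shimorin's theorem in a convenient normal form and then relate the two kinds of certificate, as in \cite[Section 3]{MT}.

\begin{proposition}\label{p:suff}
Suppose there are kernels $p,g,h$ with $p(z,z)<1$ for all $z$ and
\begin{equation}\label{e:normal}
 (1-p)\ell=g,\qquad (1-p)k=1-h .
\end{equation}
Then $(k,\ell)$ is a CP pair. In particular, taking $g=1$ and $h=0$, the kernel $1/(1-p)$ is a CP kernel.
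\end{proposition}

\begin{proof}
Write $g=GG^*$, $h=HH^*$ and $p=TT^*$, where $G,H,T$ take values in bounded functionals on Hilbert spaces. Note that $h(z,z)<1$ by \eqref{e:normal}. Suppose \eqref{e:pick} is positive semi-definite, and factor it as $[L_iL_j^*]$ with $L_i$ of size $N\times M$. For a matrix $Y=[\,W\ \ L\,]$ with blocks of sizes $N\times N$ and $N\times M$, put
\[
 S_z(Y)=\big[\,G(z)\otimes I_N\quad H(z)\otimes W\quad T(z)\otimes L\,\big].
\]
If also $Y'=[\,W'\ \ L'\,]$, then \eqref{e:normal} gives
\begin{equation}\label{e:lurk}
 S_z(Y)S_w(Y')^*-YY'^*=(1-p(z,w))\big(\ell(z,w)I-k(z,w)WW'^*-LL'^*\big).
\end{equation}
With $Y_i=[\,W_i\ \ L_i\,]$, it follows that $S_{z_i}(Y_i)S_{z_j}(Y_j)^*=Y_iY_j^*$. So $S_{z_i}(Y_i)^*\xi\mapsto Y_i^*\xi$ extends to a partial isometry $U^*$, and $Y_i=S_{z_i}(Y_i)U$.

For each $z$, the affine map $Y\mapsto S_z(Y)U$ has Lipschitz constant at most $\max\{h(z,z),p(z,z)\}^{1/2}<1$ in the operator norm. Let $Y(z)=[\,\Phi(z)\ \ \Lambda(z)\,]$ be its unique fixed point. By uniqueness, $\Phi(z_i)=W_i$. By \eqref{e:lurk},
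\[
 \ell(z,w)I-k(z,w)\Phi(z)\Phi(w)^*
 =\Lambda(z)\Lambda(w)^*+\frac{S_z(Y(z))(I-UU^*)S_w(Y(w))^*}{1-p(z,w)},
\]
which is positive semi-definite. Hence $\Phi$ is a contractive multiplier.
\end{proof}

\begin{proposition}\label{p:cert}
Suppose $k(\cdot,o)=\ell(\cdot,o)=1$ for some $o\in X$.
\begin{enumerate}[(a)]
\item Under the hypothesis of Proposition~\ref{p:suff}, $(k,\ell)$ has a Shimorin certificate.
\item If $(k,\ell)$ has a Shimorin certificate, it has a strong one.
\item If $(k,\ell)$ has a strong Shimorin certificate, it is a CP pair.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $y$, and put $s=1/(1-p)$ and $q_y=s^y/s$. Let $e=s-s^y$, a rank one kernel. For Hermitian $u$ with $u(y,y)>0$ we have $(su)^y=su-e(u-u^y)$, and therefore $(su)^y-q_ysu=eu^y$. The choices $u=g,\ 1-h,\ 1-p$ give
\[
 \ell^y-q_y\ell=eg^y,\qquad k^y-q_yk=e(1-h)^y,\qquad -q_y=e(1-p)^y .
\]
Now $g^y\succeq0$. Every finite matrix of $1-h$ has at most one positive eigenvalue, so its Schur complement at a positive diagonal entry is negative semi-definite. Thus $(1-h)^y\preceq0$, and likewise $(1-p)^y\preceq0$. So $\{q_y\}$ is a Shimorin certificate.

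(b) Put $p=q_o$. Since $\ell^o=\ell-1$ and $k^o=k-1$, we have $g:=(1-p)\ell\succeq1$ and $h:=1-(1-p)k\succeq0$. The first inequality forces $p(z,z)<1$. Hence $1/(1-p)$ is a CP kernel and a strong certificate.

(c) Let $s$ be the certificate. From $1=(1-h(z,o))s(z,o)$ we see that Lemma~\ref{l:MQ} applies. After dividing $k$ and $\ell$ by $\delta(z)\overline{\delta(w)}$, we obtain \eqref{e:normal}, and Proposition~\ref{p:suff} finishes the proof.
\end{proof}

\section{The Master Certificate Is Necessary}\label{s:nec}

Here $k$ and $\ell$ are normalized diagonal holomorphic kernels. We first prove the domination principle, and then apply it to one polynomial for each coefficient of $(1-\mt)\ell$.

\subsection{Scaling the nodes}

\begin{proof}[Proof of Theorem~\ref{t:dom}]
Suppose not, and choose $d$ with $(kv)_d>\ell_d$ and $n=|d|$ minimal. By hypothesis $v_d=0$, and in particular $n\ge1$. Delete from $v$ all terms of degree at least $n$. This changes neither $(kv)_d$ nor $(kv)_a$ for $|a|<n$. After multiplying $v$ by a constant slightly less than $1$, we have
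\begin{equation}\label{e:strict}
 (kv)_a<\ell_a\quad\text{for }|a|<n,\qquad (kv)_d>\ell_d .
\end{equation}

Let $N$ be the number of multi-indices with $|a|<n$, and consider the row of length $N$
\[
 P(z)=\big(\sqrt{v_a}\,z^a\big)_{|a|<n}=\sum_{|a|<n}P_az^a .
\]
Thus $P(z)P(w)^*=v(z\overline w)$ and $\|P_a\|^2=v_a$. Since monomials are linearly independent, there are $y_1,\dots,y_N\in\CC^\vg$ for which the matrix $V=[y_i^a]_{i\le N,\,|a|<n}$ is invertible. For small $t>0$, the Pick matrix with nodes $ty_i$ and targets $P(ty_i)$ is
\[
 \big[(\ell-kv)(t^2y_i\overline{y_j})\big]_{i,j}
 =V\operatorname{diag}\big(t^{2|a|}(\ell-kv)_a\big)_{|a|<n}V^*+O(t^{2n}).
\]
By \eqref{e:strict}, the first term on the right is at least $\varepsilon t^{2n-2}I$ for some fixed $\varepsilon>0$. So the Pick matrix is positive for all small $t$. The CP property gives a row-valued contractive multiplier $\sum_ac_a(t)z^a$ that agrees with $P$ at the nodes. That is,
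\[
 \sum_{|a|<n}y_i^a\,t^{|a|}\big(c_a(t)-P_a\big)=-\sum_{|a|\ge n}c_a(t)(ty_i)^a,\qquad 1\le i\le N .
\]
The right side is $O(t^n)$, because $\|c_a(t)\|\le\sqrt{\ell_a}$ by Lemma~\ref{l:coef} and $\sum\sqrt{\ell_a}\,z^a$ converges absolutely near $0$. Inverting $V$ shows that $c_a(t)-P_a=O(t^{n-|a|})$ for $|a|<n$. By Lemma~\ref{l:coef} once more,
\[
 (kv)_d=\sum_{a<d}k_{d-a}\|P_a\|^2=\lim_{t\to0}\sum_{a<d}k_{d-a}\|c_a(t)\|^2\le\ell_d ,
\]
contrary to \eqref{e:strict}.
\end{proof}

\subsection{A triple product}\label{s:product}
Since $k_0=1$, the recursion \eqref{e:master} says that $\mt\ge0$ and, for $b\ne0$,
\begin{equation}\label{e:slack}
 (\mt k)_b\ge k_b,\qquad\text{with equality if }\mt_b>0 .
\end{equation}

\begin{theorem}\label{t:nec}
If $(k,\ell)$ is a CP pair, then $\mt\ell\le\ell$.
\end{theorem}

\begin{proof}
Fix $d$, and let $A=\{a\le d:\mt_{d-a}>0\}$. Define a polynomial $v\ge0$ recursively by $v_a=0$ for $a\notin A$ and
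\[
 v_a=\max\Big\{0,\ \ell_a-\sum_{u<a}v_uk_{a-u}\Big\}\qquad\text{for }a\in A .
\]
Then $(kv)_a\ge\ell_a$ for $a\in A$, with equality if $v_a>0$. Theorem~\ref{t:dom} gives $kv\le\ell$, and so $(kv)_a=\ell_a$ throughout $A$. By \eqref{e:slack}, $(\mt k)_{d-a}=k_{d-a}$ throughout $A$ as well. Therefore
\begin{equation}\label{e:line}
 (\mt\ell)_d=\sum_{a\in A}\mt_{d-a}(kv)_a=(\mt kv)_d=\sum_{a\in A}(\mt k)_{d-a}v_a=(kv)_d\le\ell_d .
\end{equation}
As $d$ was arbitrary, the proof is complete.
\end{proof}

\section{The Characterization}\label{s:char}

It remains to pass from power series to functions and to collect the implications.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:refined}]
Consider the power series
\[
 s=\sum_{j\ge0}\mt^j,\qquad g=(1-\mt)\ell,\qquad h=1-(1-\mt)k .
\]
We have $0\le\mt\le k$ by \eqref{e:master}, and $0\le h\le\mt k$ by \eqref{e:slack}. By Lemma~\ref{l:basis}, it follows that $\mt$, $g$ and $h$ converge absolutely on $\Omega\times\Omega$, and that $\mt$ and $h$ are kernels there. Also $s=k+hs\ge k$.

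(i)$\Rightarrow$(vi) is Theorem~\ref{t:nec}.

(vi)$\Rightarrow$(v). The function $g$ is a kernel, and $g(z,z)\ge g_0=1$. Hence $\mt(z\overline z)<1$ on $\Omega$, and $\ell=g/(1-\mt)$.

(v)$\Rightarrow$(iv). Item (v) says that $1-\mt$ has no zeros and that $g$ is a kernel, so $\mt(z\overline z)<1$ on $\Omega$. By Proposition~\ref{p:suff}, $s$ is a CP kernel. Moreover, $\ell=gs$ and $k=(1-h)s$.

(iv)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i) are the three parts of Proposition~\ref{p:cert}, with $o=0$ and, in part (a), $p=\mt$.

Finally, (vi) gives $\ell=gs\ge s$, so
\[
 0\le\mt\le k\le s\le\ell .
\]
Together with Lemma~\ref{l:basis}, this yields every inclusion in \eqref{e:domains}. As $s(z\overline z)=\sum_j\mt(z\overline z)^j$ in $[0,\infty]$, the set $\Omega_s$ is the interior of $\{z:\mt(z\overline z)<1\}$. This interior equals $\Omega_\mt^1$, because $z\mapsto\mt(z\overline z)$ is continuous on $\Omega_\mt$.
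\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\alpha,\beta>0$. Replacing $(k,\ell)$ by $(\alpha k,\beta\ell)$ preserves the CP property, as one sees by rescaling the targets. It also turns a strong certificate $s$ into the strong certificate $\alpha s$. So we may assume that both kernels are normalized, and Theorem~\ref{t:refined} applies.
\end{proof}

\subsection{Carath\'eodory interpolation}
The list in \cite[Theorem 6.4]{MT} also includes the complete Carath\'eodory property. We did not need it above, but the same arguments cover it.

Call a non-empty finite set $F\subseteq\NN^\vg$ \emph{co-invariant} if $a\le b\in F$ implies $a\in F$. For $P=\sum_{a\in F}P_az^a$ with square matrix coefficients, let $\Gamma$ be the block matrix of the coefficients of $z^a\overline w^b$, $a,b\in F$, in $\ell(z,w)I-k(z,w)P(z)P(w)^*$. The pair is a \emph{complete Carath\'eodory pair} if, for all such $F$ and $P$ with $\Gamma\succeq0$, some contractive multiplier has the Taylor coefficients $P_a$, $a\in F$. In \cite{MT} the hypothesis is that a triangular matrix $C$ is a contraction. This is the same condition, since $\Gamma=D(I-C^*C)D$ with $D=\operatorname{diag}(\sqrt{\ell_a}\,I)$.

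\begin{corollary}[{\cite[Theorem 1.7]{MT}}]
For diagonal holomorphic pairs, the complete Pick and complete Carath\'eodory properties coincide.
\end{corollary}

\begin{proof}
We may assume the kernels are normalized. Suppose $(k,\ell)$ is a complete Carath\'eodory pair. For the row $P$ in the proof of Theorem~\ref{t:dom} and $F=\{a:|a|<n\}$, the matrix $\Gamma$ is diagonal and positive by \eqref{e:strict}. Padding with zero rows as before, we obtain a row-valued contractive multiplier with $c_a=P_a$ on $F$. Lemma~\ref{l:coef} then gives the same contradiction. So the domination principle holds. The proof of Theorem~\ref{t:nec} used nothing else, and (vi) follows.

Conversely, assume (vi) and $\Gamma\succeq0$. Use the notation of Proposition~\ref{p:suff}, with $p=\mt$, $G(z)=(\sqrt{g_a}\,z^a)_a$, and $H,T$ formed in the same way from $h,\mt$. Factor $\Gamma=[L_aL_b^*]$, and put $R_a=[\,P_a\ \ L_a\,]$ and $R(z)=\sum_{a\in F}R_az^a$. Since $F$ is co-invariant, the right side of \eqref{e:lurk} at $Y=R(z)$, $Y'=R(w)$ has zero Taylor coefficients on $F\times F$. So the Taylor coefficients $Q_a$ of $S_z(R(z))$ satisfy $Q_aQ_b^*=R_aR_b^*$ for $a,b\in F$. Hence there is a contraction $U$ with $R_a=Q_aU$ on $F$.

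Let $Y(z)=[\,\Phi(z)\ \ \Lambda(z)\,]$ solve $Y(z)=S_z(Y(z))U$. As before, $\Phi$ is a contractive multiplier, and $Y$ is holomorphic by Cramer's rule. Because $H(0)$ and $T(0)$ vanish, the equation determines each Taylor coefficient $Y_a$ from the $Y_b$ with $b<a$. The $R_a$ obey the same recursion on $F$. Thus $Y_a=R_a$, and so $\Phi_a=P_a$, for all $a\in F$.
\end{proof}

\end{document}
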